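\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}

\begin{document}
\title{Closed geodesics and stable chords on incomplete surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an incomplete surface of the kind produced by a group action has an embedded closed geodesic unless it has a degenerate stable geodesic arc. This gives invariant minimal hypersurfaces for all metrics of positive Ricci curvature and for an open dense set of metrics. We also construct a toric K\"ahler metric on $\bbC\bbP^2$ with no invariant embedded minimal 3-torus.
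\end{abstract}

\maketitle

\section{Introduction.}

Every smooth metric on the two-sphere has three embedded closed geodesics. If the metric is incomplete at a point, and the geodesic must stay away from that point, there may be none. Norbury and Rubinstein \cite{NR} gave such an example, in which the incomplete point is modelled on
\begin{equation}\label{eq:model}
ds^2=dr^2+r\,d\theta^2.
\end{equation}
They also proved that a metric asymptotic to (\ref{eq:model}) has an embedded closed geodesic if its curvature is positive and either it has a cyclic symmetry of order at least three, or its shortest geodesic arc from the incomplete point to itself is long enough. They expected that the curvature assumption could be removed, and that the metrics coming from toric surfaces would need no assumption at all. In this paper we confirm the first expectation and disprove the second. Our main result is that a closed geodesic can fail to exist for only one reason, and that this reason disappears under perturbation.

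Let $P$ be a compact connected oriented surface with non-empty boundary, and let $S$ be its interior. Each boundary circle represents an incomplete point, so the two-sphere minus a point is the case where $P$ is a disk. The following class of metrics is modelled on the quotients of Hsiang and Lawson \cite{HL}.

\begin{defn}\label{def:reg}
A smooth metric $g=V^2g_0$ on $S$ is {\bf regular} if each point of $\partial P$ is the origin of a chart, smooth on $S$, with polar coordinates $(r,\phi)$ in which $P$ is a sector $0\leq\phi\leq\pi/n$, the metric $g_0$ extends smoothly and is Euclidean at the origin, and
\[V=e^w\prod_{j=0}^{n-1}\ell_j^{m_j},\qquad \ell_j=r\sin(\phi+j\pi/n).\]
Here $n$ is a positive integer, $w$ is smooth up to the boundary, $m_j\geq1$, and $m_{j+2}=m_j$ with indices taken modulo $n$. The point is an {\bf edge point} if $n=1$ and a {\bf corner} otherwise.
\end{defn}

There are finitely many corners. The metric (\ref{eq:model}) is $y^2(dx^2+dy^2)$ in suitable coordinates, so it has only edge points. The other model in \cite{NR}, $y\,dx^2+x\,dy^2$, has a corner with $n=2$ and $m_0=m_1=1$, which we call a {\em toric} corner.

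\begin{defn}
A {\bf chord} is an embedded geodesic of finite length that tends to $\partial P$ at both ends. It is {\bf stable} if it has no conjugate points, or equivalently if it has a positive normal Jacobi field. A stable chord of a regular metric is {\bf degenerate} if its positive Jacobi fields are all proportional or it ends at a corner. Otherwise it is {\bf strictly stable}.
\end{defn}

No stable chord ends at a toric corner (Lemma~\ref{th:corner}). So for the two models of \cite{NR}, degeneracy is just the condition on Jacobi fields.

\begin{thm}\label{th:main}
A regular metric with no degenerate stable chord has an embedded closed geodesic. Moreover, if $S$ is cut along finitely many disjoint stable chords of such a metric, then every piece contains an embedded closed geodesic.
\end{thm}

Nothing is assumed about symmetry, lengths, or the sign of the curvature away from the boundary. The hypothesis cannot be dropped, since the counterexample of \cite{NR} contains a band of parallel degenerate chords. It is not a necessary condition for existence, but it holds after an arbitrarily small perturbation supported in a fixed compact set (Proposition~\ref{th:generic}).

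Part of the argument needs less control near the boundary. The word ``asymptotic'' is not defined in \cite{NR}. We use in its place the scale invariant estimates of Definition~\ref{def:tame}, and call a metric satisfying them {\em tame}. Regular metrics are tame. Parts (ii) and (iii) below are the theorem of \cite{NR} with the curvature assumption removed.

\begin{thm}\label{th:tame}
A tame metric has an embedded closed geodesic in each of these cases:

(i) it has no stable chord;

(ii) $P$ is a disk and there is an isometry of finite order at least $3$;

(iii) there is a sweepout of $S$ of width $W$ such that every stable chord is longer than $W/2$.
\end{thm}

Sweepouts and their widths are defined in Section~\ref{sec:sweep}. The next two theorems are applications to minimal hypersurfaces. Spaces of metrics carry the $C^\infty$ topology.

\begin{thm}\label{th:group}
Let a compact connected Lie group $G$ act on a closed simply connected manifold $M$, with principal orbits $G/H$ of codimension two and at least one orbit of smaller dimension. Then $M$ contains an embedded $G$-invariant minimal hypersurface diffeomorphic to $S^1\times G/H$

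(i) for every invariant metric of positive Ricci curvature, and

(ii) for an open dense set of invariant metrics.
\end{thm}

\begin{thm}\label{th:toric}
On any compact toric surface, there is a torus invariant embedded minimal $3$-torus for every toric K\"ahler metric of positive Ricci curvature, and for an open dense set of toric K\"ahler metrics. On $\bbC\bbP^2$ and on $S^2\times S^2$ there are toric K\"ahler metrics with no such $3$-torus.
\end{thm}

The example on $S^2\times S^2$ has non-negative sectional curvature, so Theorem~\ref{th:group}(i) is false for non-negative Ricci curvature.

The corresponding results in \cite{NR} concern circle actions on $S^3$ and toric surfaces such as $\bbC\bbP^2$, for metrics that are close to a standard one or have extra symmetry. In the round sphere, minimal hypersurfaces of the type in Theorem~\ref{th:group} were constructed by Carlotto and Schulz \cite{CS}, by Firester and Tsiamis (see the account in \cite{Wan}), and for every isoparametric foliation by Lai and Wei \cite{LW}. For general metrics and cohomogeneity two actions without exceptional orbits, Caju, Gaspar and Marx-Kuo \cite{CGM} obtain an invariant minimal hypersurface, which may be immersed and has no prescribed topology. Equivariant min-max with control of the topology is available in cohomogeneity three \cite{WWZ}. White \cite{Wh1} found a minimal torus in every three-sphere of positive Ricci curvature, and further tori are found in \cite{CL,LiW}, without reference to a group action. Theorem~\ref{th:group} applies in particular to the $T^2$-invariant Einstein four-manifolds of \cite{BL,LS}.

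We use Gage's flow \cite{Gag}, modified on a compact set so that it makes sense when the curvature changes sign. Norbury and Rubinstein had the idea of applying Gage's flow to a family of disks and deriving a topological contradiction, and Drugan and Nguyen \cite{DN} use a one-parameter argument of the same kind. Both papers need a length estimate to stop a loop from converging to a doubled chord. Convergence with multiplicity two really can occur, as Chen and Sun \cite{ChS} show for mean curvature flow, and we allow it. We prove that the limiting chords are then stable. This is a parabolic version of a familiar principle for limits of minimal hypersurfaces with multiplicity \cite{Sha}. Strictly stable chords can be fenced off by barriers, and then a single point is eventually missed by every surviving disk. A degree argument shows that this is impossible.

Section~\ref{sec:ode} studies geodesics near the boundary and constructs the barriers. Section~\ref{sec:flow} describes the limits of the flow. Theorems~\ref{th:main} and~\ref{th:tame} are proved in Section~\ref{sec:sweep}. The applications and the counterexamples occupy the last two sections.

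\section{ODE methods.}\label{sec:ode}

We write $K$ for the Gaussian curvature of $g$, and $s$ for its arc length. A subscript $0$ refers to $g_0$. Constants $c,C>0$ may change from line to line.

\subsection{Tame metrics}

\begin{defn}\label{def:tame}
A smooth metric on $S$ is {\bf tame} if $K\to\infty$ at $\partial P$, the integral of $K$ near each boundary circle is infinite, and there are a smooth function $f$ tending to $-\infty$ at $\partial P$ and a number $c_0$ such that on $\{f\leq c_0\}$:

(i) $K>0$, $|\nabla K|\leq CK^{3/2}$, and the injectivity radius is at least $cK^{-1/2}$;

(ii) $0<\Hess f(T,T)\leq CK$ for each unit vector $T$ with $df(T)=0$.
\end{defn}

For (\ref{eq:model}) one can take $f=\log r$. Fix a smooth positive function $\rho$ on $S$ that equals $K$ outside a compact set, and let $\mu$ be the measure $\rho\,dA$. Lower $c_0$ so that $\rho=K$ on $\{f\leq c_0\}$ and $c_0<\max f$, and put $C_0=\{f\geq c_0\}$.

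By (ii), $f$ has no local maximum along a geodesic in $\{f\leq c_0\}$. Hence every chord and every closed geodesic meets $\{f>c_0\}$, and $f$ is eventually decreasing along each end of a chord. By (i), $K^{-1/2}$ is Lipschitz near the boundary. So if $s$ is measured from an end of a geodesic of finite length, then for small $s$
\begin{equation}\label{eq:hardy}
K^{-1/2}\leq Cs.
\end{equation}

\begin{lemma}\label{th:regtame}
A regular metric is tame, with $f=\log V$.
\end{lemma}
\begin{proof}
Work in a small chart. Put $N=\sum m_j$, and let $D$ be the $g_0$-distance to $\partial P$, which is comparable to $\min\ell_j$. In the Euclidean metric,
\[\sum_{i\neq j}m_im_j\frac{\langle\nabla\ell_i,\nabla\ell_j\rangle}{\ell_i\ell_j}=0.\]
Indeed, multiplying the sum by $\prod\ell_j$ gives a polynomial of degree $n-2$ that changes sign under reflection in each of the $n$ lines $\ell_j=0$. Therefore
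\[\Hess_0f=-\sum m_j\frac{d\ell_j^2}{\ell_j^2}+O(D^{-1}),\qquad
|\nabla f|_0^2=\sum\frac{m_j^2}{\ell_j^2}+O(rD^{-2}).\]
So $K=V^{-2}(K_0-\Delta_0f)$ is comparable to $(VD)^{-2}$, and its integral diverges. On a $g_0$-ball of radius $D/2$, after rescaling the coordinates by $D$ and the metric by $(VD)^{-2}$, the metric is uniformly positive and has uniformly bounded derivatives. This gives (i).

Let $T,\nu$ be $g_0$-orthonormal with $df(T)=0$. Then
\[\Hess f(T,T)=\Hess_0f(T,T)+|\nabla f|_0^2=(\Delta_0f+|\nabla f|_0^2)-\Hess_0f(\nu,\nu).\]
The bracket is at least $-O(rD^{-2})$ because $m_j\geq1$. By Cauchy--Schwarz, $-\Hess_0f(\nu,\nu)\geq|\nabla f|_0^2/N-O(D^{-1})$. Hence $\Hess f(T,T)$ is positive and comparable to $D^{-2}$. Dividing by $V^2$ gives (ii).
\end{proof}

\begin{lemma}\label{th:area}
Let $\Lambda$ be a finite union of disjoint chords of a tame metric. Then each end of each component of $S-\Lambda$ has infinite $\mu$-area.
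\end{lemma}
\begin{proof}
An end either contains a neighbourhood of a whole boundary circle, in which case there is nothing to prove, or runs along one side of a chord $\sigma$. Measure $s$ from an end of $\sigma$ and write $\lambda(s)=K(\sigma(s))^{-1/2}$. Fix a small $\epsilon>0$. Let $R(s)\leq\epsilon\lambda(s)$ be the largest radius for which the open half-ball centred at $\sigma(s)$, on the given side, misses $\Lambda$. This half-ball has $\mu$-area at least $c(R/\lambda)^2$, and it leaves every compact set as $s\to0$.

If the end had finite area, we would have $R/\lambda\to0$. For small $s$, $R$ is then locally the minimum of the distances from $\sigma(s)$ to finitely many nearby geodesic segments. In Fermi coordinates $d\xi^2+J^2dx^2$ about such a segment, $K>0$ gives $\Hess\xi=JJ_\xi\,dx^2\leq0$ for small $\xi\geq0$. So $R$ is concave. A positive concave function satisfies $R\geq cs$ near $0$. By (\ref{eq:hardy}) this contradicts $R/\lambda\to0$.
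\end{proof}

\subsection{Edges and corners}

For the rest of this section $g$ is regular. The next two lemmas are of a kind familiar in equivariant geometry, see for example \cite{Hsi}. We prove the versions that we need.

A dot denotes differentiation by $g_0$-arc length $s_0$. With respect to $g_0$, the geodesic equation of $g$ is $\nabla_TT=\nabla f-\dot fT$. Let $y$ be a defining function of an edge. Suppose that we are in a region where $y$ is small, $|\nabla y|_0$ is close to $1$, and $y\nabla f$ is close to $m\nabla y$ with $m\geq1$. Then along a geodesic
\begin{equation}\label{eq:convex}
\frac{d^2(y^2)}{ds_0^2}=2\dot y^2+2m(|\nabla y|_0^2-\dot y^2)+(\text{a small error})\geq1.
\end{equation}
Near an edge point we use Fermi coordinates, so that $g_0=dy^2+E\,dx^2$ and $V=e^wy^m$, with a new smooth function $w$.

\begin{lemma}\label{th:edge}
Near an edge point the following hold for small $\delta$.

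(i) The function $y^2$ is convex along geodesics, and a geodesic arc in $\{y\leq\delta\}$ has $g_0$-length less than $3\delta$.

(ii) Exactly one geodesic ends at each boundary point $(\theta,0)$. These geodesics foliate a neighbourhood of the point, and the normal Jacobi field obtained by varying $\theta$ has length comparable to $V$.
\end{lemma}
\begin{proof}
Part (i) follows from (\ref{eq:convex}). A graph $x=u(y)$ has length element $y^m\cL(y,u,u')\,dy$, where $\cL(y,u,p)=e^w\sqrt{1+Ep^2}$. So the geodesic graphs with $u(0)=\theta$ and $u'$ continuous on $[0,\delta]$ are the solutions of
\[\cL_p(y,u,u')=y^{-m}\int_0^yt^m\cL_u(t,u,u')\,dt,\qquad u=\theta+\int_0^yu'.\]
At $p=0$ we have $\cL_p=0$ and $\cL_{pp}>0$. Solving for $u'$ on the left gives a fixed point problem in $C^0[0,\delta]$, which is a contraction for small $\delta$ and depends smoothly on $\theta$. Its solution satisfies $u'=O(y)$ and $\partial u/\partial\theta=1+O(y)$. This gives the foliation and the size of the Jacobi field.

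Now take any geodesic ending at $(\theta,0)$, and measure $s_0$ from that point. By (i), $y$ is increasing. The momentum $VE\dot x$ tends to $0$ at the endpoint, and its derivative is $V_x+\frac12VE_x\dot x^2=O(y^m)$. Hence $\dot x=O(s_0)$, and the geodesic is one of the graphs above.
\end{proof}

It follows that each end of a chord converges to a point of $\partial P$. For if it accumulates at an edge point it converges there by (i), and otherwise it accumulates only at corners.

\begin{lemma}\label{th:corner}
At most one geodesic of finite length ends at a given corner. If the corner is toric, this geodesic has conjugate points.
\end{lemma}
\begin{proof}
Let $\sigma$ be such a geodesic. Near the corner, $V$ decreases as we move along $\sigma$ towards it. We first claim that $D\geq cr$ on $\sigma$. Let $y$ be the function $\ell_j$ that vanishes on one of the two edges. Inequality (\ref{eq:convex}) holds where $r$ and $y/r$ are small. Suppose that $y=\delta$ at a point of $\sigma$ where $\delta/r$ is very small. Within $g_0$-length $6\delta$, the geodesic either ends at an edge point or reaches $y=2\delta$, where $V$ is larger than before. Both are impossible, which proves the claim.

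The radial vector field $X=r\partial_r$ satisfies $L_Xg=(2(N+1)+O(r))g$. Measuring $s$ from the corner and integrating, we get
\begin{equation}\label{eq:radial}
g(X,d\sigma/ds)=(N+1+o(1))s.
\end{equation}
By (\ref{eq:hardy}) and the claim, $s\geq cVr\geq c|X|$. So the angle between $\sigma$ and $X$ is bounded away from $\pi/2$. Thus $\sigma$ is a graph $\phi(t)$, where $t=-\log r$, with $\phi'$ bounded and $\phi$ in a compact subinterval of $(0,\pi/n)$.

Write $\prod\ell_j^{m_j}=r^Ne^{v(\phi)}$. Then $v''=-\sum m_jr^2/\ell_j^2<0$, and $v$ has a unique critical point $\phi_*$. The geodesic equation is
\[\frac{\phi''}{1+\phi'^2}=(N+1)\phi'+v'(\phi)+e^{-t}Q(e^{-t},\phi,\phi')\]
with $Q$ smooth. The bounded function $v(\phi)-\frac12\log(1+\phi'^2)$ has derivative $-(N+1)\phi'^2+O(e^{-t})$, so $\int\phi'^2dt<\infty$. Since $\phi''$ and $\phi'''$ are bounded, $\phi'$ and $\phi''$ tend to $0$, and hence $\phi\to\phi_*$.

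The linearisation at $\phi_*$ has characteristic polynomial $\kappa^2-(N+1)\kappa-v''(\phi_*)$, whose roots have positive real part. So the difference of two solutions cannot tend to zero as $t\to\infty$ unless it vanishes. This proves uniqueness.

Finally, (\ref{eq:radial}) gives $s\sim Vr/(N+1)$, while $K\sim-v''(\phi_*)/(Vr)^2$. At a toric corner $N=2$ and $v''(\phi_*)=-4$, so $Ks^2\to4/9$. As $4/9>1/4$, Sturm comparison with Euler's equation shows that every Jacobi field has infinitely many zeros.
\end{proof}

\subsection{Strictly stable chords}

Let $\sigma$ be a chord whose ends, labelled $+$ and $-$, are edge points. Choose a unit normal, and let $J_\pm$ be the Jacobi fields of Lemma~\ref{th:edge}(ii) for the two ends, each taken positive near its own end.

\begin{lemma}\label{th:jacobi}
If $\sigma$ is stable, then $J_\pm>0$ everywhere. They are proportional if $\sigma$ is degenerate. If $\sigma$ is strictly stable, then $J_-/J_+$ has positive derivative in the direction of the $+$ end.
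\end{lemma}
\begin{proof}
Let $J$ be a positive Jacobi field, and let $\tau=\int ds/J^2$ range over $(\tau_-,\tau_+)$, increasing towards the $+$ end. The Jacobi fields are $J$ times the affine functions of $\tau$. So $\sigma$ is degenerate exactly when $(\tau_-,\tau_+)=\bbR$.

At the $+$ end, $\int ds/J_+^2$ is comparable to $\int ds_0/V$, which diverges because $m\geq1$. This forces $J_+/J$ to be a multiple of $\tau_+-\tau$ if $\tau_+$ is finite, and a constant if not. Likewise $J_-/J$ is a multiple of $\tau-\tau_-$ or a constant. All the assertions follow.
\end{proof}

Call a chord $\sigma$ {\em isolated} if, whenever chords $\sigma_i$ of bounded length have unit tangent vectors converging to a tangent vector of $\sigma$, we have $\sigma_i=\sigma$ for large $i$.

\begin{lemma}\label{th:isol}
A strictly stable chord is isolated.
\end{lemma}
\begin{proof}
Suppose that $\sigma_i\neq\sigma$ for all $i$. We pass to subsequences freely. We first show that the closure of $\sigma_i$ lies in any given neighbourhood of $\bar\sigma\subset P$ for large $i$.

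Fix a small $\delta_0$. For each $\delta<\delta_0$ and large $i$, the chord $\sigma_i$ follows $\sigma$ towards an end as far as the level $y=\delta$. By Lemma~\ref{th:edge}(i), within a further $g_0$-length $3\delta$ it either ends, or recrosses this level and climbs to $y=\delta_0$. In the second case, take a limit of the tangent vectors on the return to $y=\delta_0$. The limiting geodesic, run backwards, descends to within $O(\delta)$ of the endpoint of $\sigma$ for every $\delta$. So it is $\sigma$, by Lemma~\ref{th:edge}(ii), and $\sigma_i$ travels back along $\sigma$. The lengths are bounded, so this happens only a bounded number of times in each direction. This proves the assertion.

Since $J_+>0$, the foliation at the $+$ end extends along $\sigma$ to any point short of the $-$ end. Label its leaves by a function $\theta_+$ that vanishes on $\sigma$, and define $\theta_-$ similarly. If $\xi$ is the signed distance from $\sigma$, then $\theta_\pm=\xi/J_\pm+O(\xi^2)$ on compact arcs. Scale so that $J_+=J_-$ at some point, and take short transversals $T_+$ and $T_-$ on the $+$ and $-$ sides of that point. By Lemma~\ref{th:jacobi}, away from $\sigma$ we have $|\theta_+|>|\theta_-|$ on $T_+$ and $|\theta_-|>|\theta_+|$ on $T_-$. Define a continuous function $\Theta$ near $\bar\sigma$ to be $|\theta_\pm|$ beyond $T_\pm$, and $\max(|\theta_+|,|\theta_-|)$ in between.

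Consider a point of $\bar\sigma_i$ where $\Theta$ takes its maximum, which is positive. Say $\Theta=|\theta_+|$ there. Then $\sigma_i$ is tangent to a leaf of $\theta_+$ or shares its endpoint, so it contains that leaf. The leaf crosses $T_-$, where $\Theta>|\theta_+|$. This contradicts the choice of the point.
\end{proof}

\begin{defn}
For a tame metric, a compact set $Z\subset S$ is a {\bf barrier} if each $x\in\partial Z$ has a neighbourhood in which $Z$ contains either one side of a geodesic through $x$, or the set $\{f\geq f(x)\}$ with $f(x)\leq c_0$.
\end{defn}

For example, $C_0$ is a barrier.

\begin{lemma}\label{th:barrier}
Let $\Sigma$ be a finite union of disjoint strictly stable chords. Every compact set $Q\subset S-\Sigma$ lies in a barrier disjoint from $\Sigma$.
\end{lemma}
\begin{proof}
The endpoints of the chords are distinct, by Lemma~\ref{th:edge}(ii). Near each of them we can use $(\theta,f)$ as coordinates, with the chord given by $\theta=0$. Fix a small $\theta_0$, and then choose $c_1<c_0$ so low that:
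\begin{itemize}
\item $Q\subset\{f>c_1\}$;
\item the boxes $\{|\theta|\leq\theta_0,\ f\leq c_1\}$ are disjoint, and $\Sigma\cap\{f\leq c_1\}$ consists of their centre lines;
\item a geodesic entering a box near $\theta=0$ stays in $|\theta|<\theta_0$ as long as $f\leq c_1$.
\end{itemize}
The last property is provided by Lemma~\ref{th:edge}(i).

For each chord $\sigma$ of $\Sigma$, take a variation $\sigma_\epsilon$ through geodesics with Jacobi field $J_++J_-$. For small $\epsilon$, the geodesics $\sigma_\epsilon$ and $\sigma_{-\epsilon}$ bound a thin strip about $\sigma$ in $\{f\geq c_1\}$. These strips are disjoint and miss $Q$. Where $\sigma_{\pm\epsilon}$ enters the box at the $+$ end, we have
\[\theta=\pm\epsilon(1+J_-/J_+)+O(\epsilon^2)\]
in $C^1$. So $|\theta|$ is increasing there, by Lemma~\ref{th:jacobi}. It keeps increasing, because distinct geodesics are never tangent. By Lemma~\ref{th:edge}, $\sigma_{\pm\epsilon}$ cannot reach $\partial P$ inside the box, and must return to $f=c_1$. It therefore cuts off a compact lobe of the box on which $\theta\neq0$. The same happens at the $-$ end.

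Let $Z$ be the set $\{f\geq c_1\}$, with the strips removed except for their geodesic sides, and with the lobes added. Along $\sigma_{\pm\epsilon}$, strictly between its two return points, $Z$ contains one side of this geodesic. Near every other boundary point, including the return points, $Z$ contains $\{f\geq c_1\}$. So $Z$ is a barrier.
\end{proof}

\section{Geodesic curvature flow.}\label{sec:flow}

In this section $g$ is tame. A {\em disk} means a smoothly embedded closed disk $\Omega\subset S$. We move its boundary $\gamma$ by
\begin{equation}\label{eq:flow}
\frac{\partial\gamma}{\partial t}=\frac{k}{\rho}\,\nu,
\end{equation}
where $\nu$ is the inward normal and $k$ is the geodesic curvature. When $\rho=K$ this is Gage's flow.

\subsection{Existence and barriers}

The flow is well posed and preserves embeddedness \cite{An2}. By a theorem of Oaks \cite[Corollary 6.2]{Oak}, an embedded loop that stays in a compact set on bounded time intervals either shrinks to a point in finite time or flows for all time. For any smooth function $F$ on $S$,
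\begin{equation}\label{eq:F}
\rho\,\partial_t(F\circ\gamma)=(F\circ\gamma)_{ss}-\Hess F(T,T).
\end{equation}
Taking $F=f$ and using Definition~\ref{def:tame}(ii), we see that the minimum of $f$ on $\gamma_t$ decreases at most linearly. So Oaks' theorem applies.

If $F$ is the signed distance from a geodesic segment, then $\Hess F$ is $F$ times a smooth tensor. In this case (\ref{eq:F}) is a homogeneous linear parabolic equation for $F\circ\gamma$.

\begin{lemma}\label{th:avoid}
A disk that is disjoint from a barrier, or from a chord, remains so under the flow.
\end{lemma}
\begin{proof}
Consider a first point of contact. Contact with a geodesic from one side contradicts the strong maximum principle for (\ref{eq:F}). In the remaining case $f\circ\gamma$ has a local maximum, with value at most $c_0$, at which $\partial_t(f\circ\gamma)\geq0$. This contradicts (\ref{eq:F}) and Definition~\ref{def:tame}(ii).
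\end{proof}

By Gauss--Bonnet,
\[\frac{d}{dt}\mu(\Omega_t)=-\int_{\gamma_t}k\,ds=\int_{\Omega_t}K\,dA-2\pi.\]
Since $|K|\leq C\rho$ and $K-\rho$ has compact support, we can fix $0<a<b$ so that this derivative is negative whenever $\mu(\Omega)=a$ and positive whenever $\mu(\Omega)=b$. We consider disks with $a\leq\mu(\Omega)\leq b$, and we {\em stop} the flow as soon as $\mu(\Omega_t)$ equals $a$ or $b$. The stopped flow is defined for all $t\geq0$ and depends continuously on the initial disk. Being stopped in finite time at $a$ is an open condition on the initial disk, and so is being stopped at $b$. A disk that is never stopped is said to {\em survive}.

\subsection{Limits of surviving disks}

Let $S'$ be a component of the complement of finitely many disjoint chords, possibly none. Throughout this subsection, $\Omega_t$ is the flow of a surviving disk in $S'$ whose boundary has length at most $W$. We assume that {\em $S'$ contains no embedded closed geodesic of length at most $W$}.

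\begin{prop}\label{th:limit}
Every sequence of times tending to infinity has a subsequence $t_j$ with the following property. There is a finite, possibly empty, union $\Lambda$ of disjoint chords of length at most $W/2$ such that, on any compact subset of $S$ and for $t-t_j$ bounded and $j$ large, $\Omega_t$ consists of a fixed number of strips. Each strip lies between two normal graphs over a chord of $\Lambda$, each chord carries at least one strip, and the graphs tend to zero smoothly in space and time.
\end{prop}
\begin{proof}
Let $L(t)$ be the length of $\gamma_t$ and let $v=k/\rho$ be its speed. We have $\partial_t(ds)=-\rho v^2ds$, so the length of every subarc decreases. If $L\to0$, the loops leave every compact set, since $\mu(\Omega_t)\geq a$. In that case we take $\Lambda=\emptyset$ and go to Step 4. So assume that $L$ is bounded below.

{\em Step 1. Points move slowly.} Fix $T$, and put $\epsilon=L(t_0)-L(t_0+T)$, which tends to $0$ as $t_0\to\infty$. Let $u$ be arc length at time $t_0$, carried along by (\ref{eq:flow}). Outside a set of $u$ of measure at most $2\epsilon$, we have $ds\geq du/2$ throughout $[t_0,t_0+T]$. Over these $u$,
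\[\iint|v|\,dt\,du\leq2\iint|v|\,ds\,dt\leq C\sqrt{TW\epsilon},\]
because $\rho$ is bounded below. So all points outside a set of measure $o(1)$ move a distance $o(1)$. Each $\gamma(\cdot,t)$ is $1$-Lipschitz in $u$, so the same is true of every point. Consequently there are $T_j\to\infty$ such that the displacement during $I_j=[t_j-T_j,t_j+T_j]$ tends uniformly to zero.

{\em Step 2. Convergence at good times.} Since $\int_0^\infty\int k^2\rho^{-1}ds\,dt\leq W$, we can choose $t_j'$ in the first unit of $I_j$ so that $\int k^2\rho^{-1}ds\to0$ at time $t_j'$. Arc length parametrisations of $\gamma_{t_j'}$, based at points of a compact set, then subconverge locally in $C^1$ to maximal geodesics. The loops are embedded, so these geodesics do not cross themselves or each other.

A limit defined on an interval longer than $W$ would be periodic, as the loops are. It would give an embedded closed geodesic of length at most $W$ in the closure of $S'$. This cannot be tangent to a chord, so it would lie in $S'$, contrary to assumption. Hence every limit is a chord. Chords meet $C_0$, so their lengths are bounded below. After passing to a subsequence, we obtain a finite union $\Lambda$ of disjoint chords, each approximated by a fixed number of sheets of $\gamma_{t_j'}$. The total length, counted with multiplicity, is at most $W$.

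{\em Step 3. The sheets remain graphs.} By Step 1, on compact sets $\gamma_t$ consists of the same sheets for all $t\geq t_j'$ in $I_j$, and they stay uniformly close to $\Lambda$ as parametrised curves. Suppose that, for infinitely many $j$, a sheet has at some time and at a point of a fixed compact set a tangent making a definite angle with its chord. Let $F$ be the signed distance from the tangent geodesic. On a short parameter interval of fixed size about the point, $F\circ\gamma$ has exactly one zero at time $t_j'$, and this zero is simple. It also has opposite signs at the two ends of the interval at all the times considered.

For a solution of a linear parabolic equation that does not vanish at the ends of an interval, the number of zeros is non-increasing, and it drops whenever there is a multiple zero \cite{An1}. Here it starts at one and cannot drop. So there is no multiple zero, which contradicts the tangency. The sheets are therefore graphs tending to zero in $C^1$. Interior parabolic estimates give smooth convergence for $t-t_j$ bounded.

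{\em Step 4. The disks are thin.} By Lemma~\ref{th:area}, each component of $S-\Lambda$ is exhausted by connected compact sets of $\mu$-area greater than $b$. Such a set is eventually missed by the loops and cannot lie inside the disks, so it lies outside them. Hence the sheets over each chord pair off to bound strips. In particular each chord has multiplicity at least two, and so has length at most $W/2$.
\end{proof}

We call such a set $\Lambda$ a {\em limit} of the flow.

\begin{prop}\label{th:stable}
Suppose that every stable chord of length at most $W/2$ is isolated. Then some limit, possibly empty, consists entirely of stable chords.
\end{prop}
\begin{proof}
The closed subsets of $S$ form a compact metrisable space under local Hausdorff convergence. The limits form the $\omega$-limit set of the continuous path $\Omega_t$ in this space, so they form a compact connected set.

Suppose that limits $\Lambda_i$ converge to $\Lambda$, and that points of $\Lambda_i$ converge to a point of a chord $\sigma\subset\Lambda$. Then the tangent lines also converge, since $\Lambda$ contains no crossing. If $\sigma$ is stable, it follows that these points lie on $\sigma$ for large $i$. This has two consequences. First, containing a given stable chord is an open and closed condition on limits, so the union $\Sigma$ of the stable chords is the same in every limit. Second, the other chords occurring in limits stay a definite distance from $\Sigma$ on compact sets.

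Suppose that every limit contains a chord outside $\Sigma$. Choose a smooth compactly supported $\chi\geq0$ that vanishes near $\Sigma$ and is positive at every point of $C_0$ lying on one of these other chords. Put
\[A(t)=\int_{\Omega_t}\chi\,dA.\]
By Proposition~\ref{th:limit}, $A(t)$ is positive for large $t$ and tends to zero. So there are $t_j\to\infty$ with $A(t)\leq A(t_j)$ for all $t\geq t_j$. Pass to a subsequence as in Proposition~\ref{th:limit}, along which one of the strips contributes a fixed fraction of $A(t_j)$. This strip lies along a chord $\sigma$ outside $\Sigma$, and $\chi>0$ on some short arc $I_0\subset\sigma$.

Let $\psi_j(s,t)>0$ be the difference of the two graphs bounding the strip at time $t_j+t$, divided by $A(t_j)$. It satisfies a linear parabolic equation whose coefficients converge smoothly, on compact subsets of $\sigma\times\bbR$, to those of
\begin{equation}\label{eq:lin}
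\rho\,\psi_t=\psi_{ss}+K\psi.
\end{equation}
For $t\geq0$ and large $j$ we have $\int_{I_0}\psi_j\,ds\leq C$, with $C$ independent of $t$. At $t=0$ the maximum of $\psi_j$ on a fixed compact arc is at least $c$. By the parabolic Harnack inequality the $\psi_j$ are locally uniformly bounded. They subconverge to a solution $\psi$ of (\ref{eq:lin}) that is positive for $t>0$ and satisfies $\int_{I_0}\psi\,ds\leq C$ for all $t\geq0$.

Now $\sigma$ is not stable. So on a large compact arc $I\supset I_0$, the first Dirichlet eigenfunction $\varphi>0$ satisfies $\varphi_{ss}+K\varphi=\kappa\rho\varphi$ with $\kappa>0$. The maximum principle gives $\psi\geq ce^{\kappa t}\varphi$ on $I$ for $t\geq1$. This contradicts the bound on $\int_{I_0}\psi\,ds$.
\end{proof}

\section{Sweepouts.}\label{sec:sweep}

\subsection{Existence of closed geodesics}

Let $g$ be tame, and let $S'$ be as in the previous section.

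\begin{defn}
A {\bf sweepout} of $S'$ consists of a compact subsurface $B\subset S'$, a barrier $Z$ with non-empty interior contained in the interior of $B$, and a continuous family of disks $\Omega(q,\alpha)\subset S'$, $(q,\alpha)\in B\times[a,b]$. We require that $\Omega(q,\alpha)$ has $\mu$-area $\alpha$, contains $q$ in its interior, and misses $Z$ when $q\in\partial B$. The {\bf width} is the supremum of the boundary lengths of the surviving disks in the family.
\end{defn}

The width is finite, by compactness. If $K>0$ everywhere, we can take $\rho=K$ and any $a<2\pi<b$. The surviving disks are then those with $\int K=2\pi$, and the width is the length used to define ``long'' in \cite[Definition 1]{NR}.

\begin{lemma}\label{th:sweep}
If $S'$ contains a barrier $Z$ with non-empty interior, then it has a sweepout.
\end{lemma}
\begin{proof}
Take a complete metric on $S'$ with cylindrical ends, scaled so that all balls of area at most $b$ have radius below the injectivity radius. On a connected oriented open surface, two area forms that give every end infinite area differ by a diffeomorphism \cite{GS}. By Lemma~\ref{th:area} we may therefore assume that this metric has area form $\mu$. Let $\Omega(q,\alpha)$ be its ball of area $\alpha$ about $q$. These balls leave every compact set as $q$ does, so any large enough $B$ will do.
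\end{proof}

\begin{prop}\label{th:exist}
Let $S'$ have a sweepout of width $W$. Suppose either that there is no stable chord of length at most $W/2$, or that $g$ is regular and all such chords are strictly stable. Then $S'$ contains an embedded closed geodesic of length at most $W$.
\end{prop}
\begin{proof}
Suppose not. The stable chords of length at most $W/2$ are isolated, by Lemma~\ref{th:isol}, so there are at most countably many. Choose a point $p$ in the interior of $Z$ that lies on none of them. Put $X=B\times[a,b]$, and let $\Omega_t(z)$ be the stopped flow of $\Omega(z)$ for $z\in X$.

We claim that there is a time $t^*$ such that, for every $z\in X$,
\begin{equation}\label{eq:miss}
\mu(\Omega_{t^*}(z))\in\{a,b\}\quad\text{or}\quad p\notin\Omega_{t^*}(z).
\end{equation}
By compactness, it is enough to show that each $z$ has a neighbourhood on which (\ref{eq:miss}) holds for all large $t^*$. This is clear if $\Omega(z)$ is stopped. If it survives, Proposition~\ref{th:stable} gives a limit $\Sigma$ made of stable chords. There is a barrier $Z'$ that contains $p$ and misses $\Sigma$: take $Z$ if $\Sigma$ is empty, and use Lemma~\ref{th:barrier} otherwise. At some time $\Omega_t(z)$ is disjoint from $Z'$. The same then holds at that time for all nearby parameters, and at all later times by Lemma~\ref{th:avoid}. This proves the claim.

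The interiors of the disks $\Omega_t(z)$ form a bundle over $X\times[0,t^*]$. By homotopy lifting we can choose $x_t(z)\in\Omega_t(z)$ continuously, with $x_0(q,\alpha)=q$. Define
\[\Phi_t:X\to S\times\bbR,\qquad\Phi_t(z)=\bigl(x_t(z),\mu(\Omega_t(z))\bigr),\]
and let $o=(p,(a+b)/2)$. Then $\Phi_t(\partial X)$ never contains $o$. Indeed, disks with $\alpha=a$ or $b$ do not move, and disks with $q\in\partial B$ stay away from $Z$. Since $\Phi_0$ is the inclusion, every $\Phi_t$ has degree one over $o$. But (\ref{eq:miss}) says that $\Phi_{t^*}$ misses $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $S'$ be one of the pieces, or $S$ itself. By Lemma~\ref{th:barrier}, there is a barrier that contains a small disk in $S'$ and misses the chords along which we cut. Its intersection with $S'$ is again a barrier. Now apply Lemma~\ref{th:sweep} and Proposition~\ref{th:exist}.
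\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tame}]
Lemma~\ref{th:sweep} applies to $S$ with $Z=C_0$, so (i) and (iii) follow from Proposition~\ref{th:exist}.

For (ii), uniformisation shows that the isometry is conjugate to a rotation about a point $p$. Average $\rho$ to make it invariant. There is a path of invariant disks about $p$ whose $\mu$-areas run from $a$ to $b$. The disks stopped at $a$ and those stopped at $b$ form disjoint non-empty open subsets of this path, so some disk survives. It remains invariant under the flow, and so always contains $p$. If there were no embedded closed geodesic, Proposition~\ref{th:limit} would give an invariant union of disjoint chords passing through $p$. But a rotation of order at least three preserves no tangent line at $p$.
\end{proof}

\subsection{Generic metrics}

Let $g$ be regular, and let $\cF$ be the Fr\'echet space of smooth functions supported in $C_0$. For small $\zeta\in\cF$ we consider one of two families of regular metrics $g[\zeta]$, both equal to $g$ on $\{f\leq c_0\}$. The first is $g[\zeta]=e^\zeta g$. The second is used when $S$ is a planar domain and $g$ has the form $U/\det U$, with $U$ the Euclidean Hessian of a function $u$. Then $g[\zeta]$ is obtained by replacing $u$ with $u+\zeta$.

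Let $\xi$ be the signed distance from an embedded curve. Let $\beta\geq0$ be a bump function supported near a point of the curve in $\{f>c_0\}$, and let $i=1$ or $2$. Put $\eta=\beta\xi^i$ for the first family and $\eta=-\beta\xi^{i+2}$ for the second. In both cases
\begin{equation}\label{eq:pert}
g[\zeta+\epsilon\eta]=g[\zeta]+\epsilon\xi^ih+O(\xi^{i+1}),
\end{equation}
where along the curve $h(T,T)$ is $\beta$ times a positive function. For the second family this follows from
\[\dot U=-(i+2)(i+1)\beta\xi^id\xi^2+O(\xi^{i+1}),\qquad
\dot g=\frac{\dot U-\operatorname{tr}(U^{-1}\dot U)\,U}{\det U},\]
where the dot is now the derivative in $\epsilon$.

The next proof is a finite-dimensional version of the transversality argument for bumpy metrics \cite{Wh2}.

\begin{prop}\label{th:generic}
For a residual set of small $\zeta$, the metric $g[\zeta]$ has no degenerate stable chord. There are arbitrarily small $\zeta$ for which $g[\zeta]$ has an embedded closed geodesic with no non-zero periodic normal Jacobi field.
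\end{prop}
\begin{proof}
Consider the pairs $(\zeta,\sigma)$ in which $\sigma$ is an oriented degenerate stable chord of $g[\zeta]$. Divide them into finitely many classes according to the corner, if any, at which each end lies. By Lemmas~\ref{th:edge} and~\ref{th:corner}, a chord is determined by its endpoints. Topologise each class by $\zeta$, the endpoints and the length. The result is second countable, so it suffices to show that each pair has a neighbourhood in its class whose image in $\cF$ is nowhere dense.

Fix a pair $(\zeta,\sigma)$ and a short transversal to $\sigma$ in $\{f>c_0\}$. Let $e\leq2$ be the number of ends at edge points, and let $\theta\in\bbR^e$ parametrise the positions of these ends. Follow the $g[\zeta']$-geodesics from the two endpoints to the transversal. Let $F(\zeta',\theta)\in\bbR^2$ be the difference of their positions and slopes there. Nearby pairs in the class give zeros of $F$. At these zeros $\partial_\theta F$ is not surjective, either because $e<2$ or because $J_+$ and $J_-$ are proportional.

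Apply (\ref{eq:pert}) with $i=1$ and with $\beta$ concentrated near a point $x\in\sigma$ close to, but not on, the transversal. To first order, the displacement $J$ of the geodesic passing $x$ solves $J_{ss}+KJ=\frac12h(T,T)$. Up to a non-zero factor and a small error, the change in $F$ is thus given by the value and derivative, on the transversal, of the Jacobi field vanishing at $x$. Two different points $x$ give independent vectors, since $\sigma$ has no conjugate points. So there are $\eta_1,\eta_2\in\cF$ for which the derivative of $F(\zeta'+\epsilon_1\eta_1+\epsilon_2\eta_2,\theta)$ in $(\epsilon_1,\epsilon_2)$ is invertible on a neighbourhood of our pair.

By Sard's theorem, for each nearby $\zeta'$ and almost all small $(\epsilon_1,\epsilon_2)$, zero is a regular value of the resulting function of $\theta$. Hence the set of nearby $\zeta'$ for which $F(\zeta',\cdot)$ has a non-regular zero, with $\theta$ in a small compact neighbourhood, has empty interior. It is also closed. This proves the first statement.

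By Theorem~\ref{th:main}, there are now arbitrarily small $\zeta$ for which $g[\zeta]$ has an embedded closed geodesic. Apply (\ref{eq:pert}) along it with $i=2$. The loop remains a geodesic, and its Jacobi operator becomes $d^2/ds^2+K-\epsilon h(T,T)$. The eigenvalues are strictly monotone in $\epsilon$, so none of them vanishes for small $\epsilon\neq0$.
\end{proof}

By the implicit function theorem, a closed geodesic as in Proposition~\ref{th:generic} persists, and stays embedded, under every small change of the metric.

\section{Minimal submanifolds.}

\subsection{Actions of cohomogeneity two}

Let $G$ and $M$ be as in Theorem~\ref{th:group}, and fix an invariant metric. By \cite[Theorem IV.8.6]{Bre}, there are no exceptional orbits, and $P=M/G$ is a disk whose boundary consists of the orbits of lower dimension. Let $g_0$ be the quotient metric on $S$, and let $V$ be the volume of the orbits. The length of a curve for $g=V^2g_0$ is the volume of its preimage, and the curve is a geodesic exactly when its preimage is minimal \cite{HL}. The orbit bundle over the disk $S$ is trivial. So an embedded closed geodesic gives an embedded minimal $S^1\times G/H$.

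\begin{lemma}\label{th:quot}
The metric $g$ is regular.
\end{lemma}
\begin{proof}
Let $G_x$ be the isotropy group of a point on a singular orbit, and let $Y$ be the normal space to the orbit. Since there are no exceptional orbits, $G_x$ and its identity component have the same orbits in $Y$. The principal orbits in the unit sphere of $Y$ are homogeneous hypersurfaces, and hence isoparametric. Let $\Pi\subset Y$ be the normal plane to one of them. It meets all orbits orthogonally. By M\"unzner \cite{Mun}, a sector $0\leq\phi\leq\pi/n$ of $\Pi$ represents $Y/G_x$, and the principal curvatures are $\cot(\phi+j\pi/n)$, with multiplicities satisfying $m_{j+2}=m_j$. So the Euclidean volume of the orbits in $Y$ is a constant times $\prod\ell_j^{m_j}$.

Identify a neighbourhood of the singular orbit with a neighbourhood of the zero section in $G\times_{G_x}Y$. All points of the open sector have the same isotropy group $H$. At each of them, the tangent space to the $G$-orbit is the fixed complement $\mathfrak g/\mathfrak g_x\oplus\Pi^\perp$ of $\Pi$. In this complement, the vector fields given by a basis of $\mathfrak g/\mathfrak h$ have determinant a constant times $\prod\ell_j^{m_j}$. The metric of $M$ is smooth along all of $\Pi$. So $g_0$ extends smoothly to $\Pi$ and is Euclidean at the origin, and $V$ is $\prod\ell_j^{m_j}$ times a smooth positive function.
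\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:group}]
Suppose that the Ricci curvature is positive, and let $\sigma$ be a chord. Its preimage is a minimal hypersurface. For a compactly supported invariant normal variation of size $u$, the second variation of volume is
\[\int_\sigma(\dot u^2-qu^2)V\,ds_0,\]
where $q>0$ is the squared norm of the second fundamental form plus the normal Ricci curvature. We have $V\leq CD$, while $D\to0$ at both ends and $|\dot D|\leq1$. So $\tau=\int ds_0/V$ ranges over all of $\bbR$. The first term above is $\int(du/d\tau)^2d\tau$, and this is arbitrarily small for cut-off functions that are long and linear in $\tau$ and equal to $1$ on a fixed arc. Thus the second variation takes negative values and $\sigma$ is not stable. Part (i) follows from Theorem~\ref{th:tame}(i).

Multiplying the metric of $M$ by $e^{\zeta/(\dim M-1)}$ replaces $g$ with $e^\zeta g$. By Proposition~\ref{th:generic} and the remark after it, the invariant metrics for which $g$ has an embedded closed geodesic with no periodic normal Jacobi field form an open dense set. This proves (ii).
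\end{proof}

\subsection{Toric surfaces}

A compact toric surface is simply connected, and its torus action satisfies the hypotheses of Theorem~\ref{th:group}. So the statement about Ricci curvature in Theorem~\ref{th:toric} is already proved.

A toric K\"ahler metric is given on the moment polygon by a potential $u$, see \cite{Abr}. If $U$ is the Hessian of $u$, then $g_0=U$ and $V^2$ is a constant times $1/\det U$. Adding to $u$ a small function with compact support in the interior gives another toric K\"ahler metric with the same symplectic form. This is the second family in Proposition~\ref{th:generic}, which therefore gives the open dense set in Theorem~\ref{th:toric}.

\section{Counterexamples.}

The following lemma adapts the argument of \cite[Section 6]{NR} to a form of metric that is compatible with a K\"ahler structure.

\begin{lemma}\label{th:neck}
Consider the metric $\sin^2y\,(dx^2+h(x)^2dy^2)$ on $(0,x_3)\times(0,\pi)$, with $h>0$ smooth. Suppose that $h'>0$ on $(0,x_1)$, that $h=h_0$ on $[x_1,x_2]$, and that $h'<0$ on $(x_2,x_3)$. If $x_2-x_1\geq12h_0$, there is no embedded closed geodesic.
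\end{lemma}
\begin{proof}
The lines $x=$ constant in the band $x_1\leq x\leq x_2$ are chords, so a closed geodesic is never tangent to them. At a critical point of $x$ along a geodesic, the second derivative of $x$ has the sign of $h'$. Hence a closed geodesic has $\max x>x_2$ and $\min x<x_1$. If it is embedded, it contains two disjoint graphs over $[x_1,x_2]$.

On such a graph, regard $\eta=y-\pi/2$ as a function of $x/h_0$. Clairaut's relation gives $\cos\eta=\kappa\sqrt{1+\eta'^2}$ for a constant $\kappa\in(0,1]$, and the geodesic equation is
\[\eta''=-\kappa^{-2}\sin\eta\cos\eta.\]
Since $\cos\eta\geq\kappa$, this has the form $\eta''=-q\eta$ with $q\geq2/\pi$. So every closed interval of length $\pi\sqrt{\pi/2}<4$ contains a zero of $\eta$. Either $\eta\equiv0$ or $\eta$ has three consecutive zeros in the band. In both cases its range is exactly $[-\arccos\kappa,\arccos\kappa]$. The graph with the smaller $\kappa$ therefore meets the other, a contradiction.
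\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:toric}]
An invariant connected closed hypersurface in a toric surface either consists of principal orbits or is a union of two solid tori. In the second case it has cyclic fundamental group. So an invariant embedded minimal $3$-torus must come from an embedded closed geodesic in $S$.

On $\bbC\bbP^2$ we use Calabi's $U(2)$-invariant K\"ahler metrics \cite{Cal},
\[\frac{d\tau^2}{\varphi(\tau)}+\varphi(\tau)\,\alpha^2+\frac\tau2(dy^2+\sin^2y\,dz^2),\qquad0<\tau<1,\]
where $\alpha$ is the Hopf connection form on $S^3$, with period $2\pi$. The Fubini--Study metric is $\varphi=2\tau(1-\tau)$. Any smooth positive $\varphi$ that agrees with this near $0$ and $1$ gives a smooth toric K\"ahler metric. The function $V^2$ is a constant times $\tau\varphi\sin^2y$. So up to a constant factor,
\[g=\sin^2y\,(dx^2+h^2dy^2),\qquad x=\tfrac23\tau^{3/2},\quad h^2=\tfrac12\tau^2\varphi.\]
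Choose $\varphi$ so that $\tau^2\varphi$ has positive derivative on $(0,1/3)$, equals a small constant on $[1/3,2/3]$, and has negative derivative on $(2/3,1)$. Then Lemma~\ref{th:neck} applies.

On $S^2\times S^2$, take the product of a convex sphere of revolution $dt^2+h(t)^2dz^2$ with the unit sphere. Choose the first factor to contain a cylinder of length $12$, with $h'\neq0$ elsewhere. Up to a constant, $g=h^2\sin^2y\,(dt^2+dy^2)$. This satisfies the hypotheses of Lemma~\ref{th:neck} with $dx=h\,dt$.
\end{proof}

Finally, the assumption $m_j\geq1$ in Definition~\ref{def:reg} cannot be omitted from Theorem~\ref{th:main}. For irrational $\omega>0$, consider
\[g=(1-x^2-\omega^2y^2)(dx^2+dy^2)\]
on the interior of the ellipse. It has only edge points, with $m=1/2$. Its geodesics are the trajectories of energy $1/2$ of the oscillator $\ddot x=-x$, $\ddot y=-\omega^2y$. So there is no closed geodesic, and the only chords are the two axes. Their normal variations solve $\ddot u+\omega^2u=0$ on an interval of length $\pi$, and $\ddot u+u=0$ on an interval of length $\pi/\omega$. Since $\omega\neq1$, neither axis is a degenerate stable chord.

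\end{document}
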